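\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A Switching Approach to Multitasking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon et al.\ proved that no dense network is good at multitasking: a regular bipartite graph of large degree has large matchings, including a perfect one, that contain only small induced matchings. Their proof rests on theorems of Schrijver, Bregman and Csikv\'ari on the number of matchings. We give a short, self-contained proof whose only tool is the exchange of two matchings along an alternating path. It treats all matching sizes at once and gives a stronger bound. If the graph is $d$-regular with $n$ vertices on each side, then for every $1\le k\le n$ some matching of size $k$ contains no induced matching with more than $e\sqrt{nk/d}$ edges. The same argument improves their bound on the multitasking capacity of graphs of average degree $d$ from $O((\log n/d)^{1/3})$ to $O((\log n/d)^{1/2})$.
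\end{abstract}

\section{Introduction}

A network that reuses its units for many tasks is economical, but tasks that run on it together may disturb one another. In the model of Feng et al.~\cite{FSGC}, the network is a bipartite graph whose sides are the inputs and the outputs, and each edge is a task. A set of tasks may be requested together if it is a matching, and it runs without interference if it is an \emph{induced} matching. Alon et al.~\cite{Alon} proposed to judge a network by the fraction of a requested set that it can always serve.

\begin{definition}[\cite{Alon}]
A bipartite graph $G$ is a \emph{$(k,\alpha)$-multitasker} if each of its matchings of size $k$ contains an induced matching with at least $\alpha k$ edges. It is an \emph{$\alpha$-multitasker} if this holds for every $k$. When $G$ has a matching of size $k$, its \emph{multitasking capacity} $\alpha(k)$ is the largest $\alpha$ for which it is a $(k,\alpha)$-multitasker.
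\end{definition}

Their main theorem \cite[Theorem 1.2]{Alon} says that, for an absolute constant $\gamma$, every $d$-regular bipartite graph with $n$ vertices on each side satisfies
\begin{equation}\label{eq:old}
\alpha(k)=
\begin{cases}
O\big(n/(k\sqrt d)\big) & \text{if } n/d^{1/4}\le k\le n,\\[2pt]
O(k/n) & \text{if } n/d^{1/3}\le k\le n/d^{1/4},\\[2pt]
O\big(\sqrt{n/(kd)}\big) & \text{if } \gamma n/d\le k\le n/d^{1/3}.
\end{cases}
\end{equation}
Their proof compares a lower bound on the number of matchings of size $k$ with an upper bound on the number that contain a given induced matching. The two bounds must nearly agree, so sharp estimates are used. For $k=n$ these are the permanent inequalities of Schrijver~\cite{Sch98} and Bregman~\cite{Bregman}. The last two ranges use Csikv\'ari's solution of the Lower Matching Conjecture~\cite{Csikvari}.

\subsection{Our results}

We prove \eqref{eq:old} without estimating the number of matchings from either side. Our proofs invoke no result from the literature.

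\paragraph{The $d$-regular case:}
A single bound replaces the three ranges.

\begin{theorem}\label{thm:regular}
Let $G$ be a $d$-regular bipartite graph with $n$ vertices on each side, where $d\ge1$. Then for every $1\le k\le n$,
\[
\alpha(k)\le e\sqrt{\frac{n}{kd}}.
\]
In particular, some perfect matching of $G$ contains no induced matching with more than $en/\sqrt d$ edges.
\end{theorem}

This implies all of \eqref{eq:old}. The first line follows from $\sqrt{n/k}\le n/k$. The second follows because $n/(kd)\le (k/n)^2$ when $k\ge n/d^{1/3}$, and the third is immediate. At $k=n/d^{1/4}$ the bound improves from $O(d^{-1/4})$ to $O(d^{-3/8})$.

The idea is easiest to see for $k=n$. Consider all long lists of perfect matchings that use every edge equally often, and delete an induced matching from each entry of each list. No information is lost, since an induced matching is determined by its vertex set. So there are at least as many incomplete lists as complete ones. On the other hand, missing edges can be put back along alternating paths in many ways. Once more than $en/\sqrt d$ edges per entry are missing, this shows that there are \emph{fewer} incomplete lists than complete ones.

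\paragraph{The irregular case:}
For graphs of average degree $d$, the bound in \cite[Theorem 1.3]{Alon} is $\alpha=O((\log n/d)^{1/3})$. As $\alpha\le 1$, the next theorem implies it.

\begin{theorem}\label{thm:irregular}
Let $G$ be a bipartite graph with $n$ vertices on each side and average degree $d>0$. If $G$ is an $\alpha$-multitasker, then $\alpha\le 4e\sqrt{\lceil\log_2 (2n)\rceil/d}$.
\end{theorem}

For constant $\alpha$ more is known: Janzer and Sudakov~\cite{JS} deduced $d=O(\log\log n)$ from their solution of the Erd\H os--Sauer problem.

\paragraph{Earlier ideas:}
The path exchange is the one in K\"onig's proof of his edge-coloring theorem~\cite{Konig}. Counting pairs of matchings through their alternating paths is also classical; see Heilmann and Lieb~\cite{HL}. Passing to a large multiple of the graph and taking a limit goes back to the work of Bang and Friedland on permanents; see \cite{Friedland,Sch83}. The fact that an induced matching is determined by its vertices is already used in~\cite{Alon}. Ghandehari, Hatami and Mahmoodian~\cite{GHM} compare Latin squares with uniquely completable partial ones, much as we compare complete and incomplete lists, but they estimate the two counts separately by permanent inequalities. Here the exchange bounds the ratio directly.

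\section{Preliminaries}

All graphs are finite and simple, and $e$ always denotes the base of the natural logarithm. A matching $S$ in $G$ is \emph{induced} if every edge of $G$ with both ends covered by $S$ belongs to $S$. A matching \emph{misses} the vertices that it does not cover.

Fix a bipartite graph $H$ and a positive integer $m$. For a function $y$ on the edges of $H$ and a vertex $v$, write $y(v)=\sum_{f\ni v}y(f)$. If $y$ takes nonnegative integer values, let
\[
\T(y)=\big\{(M_1,\dots,M_m):\ \text{each $M_i$ is a matching of $H$, and }\textstyle\sum_i\one_{M_i}=y\big\}.
\]
Thus, in every list in $\T(y)$, an edge $f$ lies in exactly $y(f)$ entries and a vertex $v$ is missed by exactly $m-y(v)$ entries. We write $y+\one_f$ for the result of increasing $y(f)$ by one.

\begin{lemma}\label{lem:switch}
For every such $y$ and every edge $f=ab$ of $H$,
\[
\big(m-y(a)\big)\big(m-y(b)\big)\,|\T(y)|\ \le\ m\big(y(f)+1\big)\,|\T(y+\one_f)|.
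\]
\end{lemma}

\begin{proof}
The left side counts the lists in $\T(y)$ together with indices $i,j$, possibly equal, such that $M_i$ misses $a$ and $M_j$ misses $b$. The right side counts the lists in $\T(y+\one_f)$ together with indices $i,j$ such that the $i$th entry contains $f$. We give an injection that keeps $i$ and $j$.

Let $P$ be the component of $b$ in $M_i\cup M_j$. If $M_i$ misses $b$, as it does when $i=j$, then $P$ is the single vertex $b$. Otherwise $P$ is a path that starts at $b$ with an edge of $M_i$ and alternates between $M_i$ and $M_j$. Since $H$ is bipartite, $P$ enters the side containing $a$ only along edges of $M_i$, so $a\notin P$.

Exchange the edges of $M_i$ and $M_j$ on $P$. Both remain matchings, and $M_i$ now misses both $a$ and $b$. Add $f$ to $M_i$ to obtain a list in $\T(y+\one_f)$. To recover the original list, remove $f$ from $M_i$ and exchange again on the component of $b$ in $M_i\cup M_j$, which is still $P$.
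\end{proof}

\section{Upper bounds on the multitasking capacity}

\subsection{The regular case}

The argument needs only an upper bound on the degrees, so we state it in that generality. Theorem~\ref{thm:regular} is the case $|A|=|B|=n$, $\Delta=d$, $|E|=nd$.

\begin{theorem}\label{thm:main}
Let $G=(A\cup B,E)$ be a bipartite graph with maximum degree $\Delta\ge1$, and let $k$ be an integer with $1\le k\le |E|/\Delta$. Then $G$ has a matching of size $k$ in which every induced matching has size at most
\[
e\sqrt{\frac{k\,|A|\,|B|}{|E|}}.
\]
\end{theorem}

We first iterate Lemma~\ref{lem:switch} to compare incomplete lists with complete ones.

\begin{lemma}\label{lem:ratio}
Let $0\le u\le x$ be integer functions on the edges of a bipartite graph $H$, with $x(v)=m$ for every vertex $v$. Then
\[
|\T(x-u)|\prod_v u(v)!\ \le\ |\T(x)|\prod_f\big(m\,x(f)\big)^{u(f)},
\]
where $0^0=1$. In particular, $\T(x)$ is not empty.
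\end{lemma}

\begin{proof}
Raise $y$ from $x-u$ to $x$ one unit at a time, applying Lemma~\ref{lem:switch} at each step. In the steps that involve a vertex $v$, the factor $m-y(v)$ takes the values $u(v),u(v)-1,\dots,1$. In each of the $u(f)$ steps at an edge $f$, we have $y(f)+1\le x(f)$. This proves the inequality. For the last assertion take $u=x$ and note that $|\T(0)|=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give every edge of $G$ the weight $p=k/|E|\le1/\Delta$.

\medskip\noindent\emph{Padding.}
We extend $G$ to a bipartite graph $H$ in which every vertex has total weight $1$. (If $G$ is regular and $k=|A|$, nothing is added.) The deficits $1-p\deg(a)$, for $a\in A$, are nonnegative and sum to $|A|-k$. Add $|A|-k$ new vertices, each adjacent to all of $A$, and divide the deficit of each $a$ equally among its new edges. Each new vertex then has weight $1$ as well. Do the same for $B$, with $|B|-k$ further vertices. Every perfect matching of $H$ has exactly $k$ edges in $G$, because exactly $|A|-k$ vertices of $A$ are matched to new vertices.

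Let $m$ be any positive common denominator of the weights, and let $x(f)$ be $m$ times the weight of $f$. Then $x(v)=m$ for all $v$, so the entries of every list in $\T(x)$ are perfect matchings of $H$. By Lemma~\ref{lem:ratio} such lists exist, and hence $G$ has matchings of size $k$. Let $s\ge1$ be the largest integer such that every matching of size $k$ in $G$ contains an induced matching of size $s$. We must show that $s^2\le e^2p|A||B|$.

\medskip\noindent\emph{Deleting edges.}
Put $t=sm$. Let $U$ be the set of integer functions $0\le u\le x$ that vanish outside $E$ and have sum $t$. Note that $|U|\le(m+1)^{|E|}$.

Given $(M_1,\dots,M_m)\in\T(x)$, choose for each $i$ a matching $S_i\subseteq M_i\cap E$ of size $s$ that is induced in $G$. The list $(M_1\setminus S_1,\dots,M_m\setminus S_m)$ belongs to $\T(x-u)$ for some $u\in U$. It determines the original list, because $S_i$ is exactly the set of edges of $G$ with both ends missed by $M_i\setminus S_i$. Therefore
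\begin{equation}\label{eq:delete}
|\T(x)|\le\sum_{u\in U}|\T(x-u)|.
\end{equation}

\medskip\noindent\emph{Putting them back.}
Fix $u\in U$. The numbers $u(a)$, for $a\in A$, sum to $t$, and their multinomial coefficient is at most $|A|^t$. Hence
\[
\prod_{a\in A}u(a)!\ \ge\ \frac{t!}{|A|^t}\ \ge\ \Big(\frac{t}{e|A|}\Big)^t,
\]
and likewise for $B$. Since $x(f)=pm$ for $f\in E$, Lemma~\ref{lem:ratio} gives
\[
\frac{|\T(x-u)|}{|\T(x)|}\le (pm^2)^t\Big(\frac{e|A|}{t}\Big)^t\Big(\frac{e|B|}{t}\Big)^t
=\Big(\frac{e^2p|A||B|}{s^2}\Big)^{sm}.
\]
Together with \eqref{eq:delete}, this yields
\[
1\le (m+1)^{|E|}\Big(\frac{e^2p|A||B|}{s^2}\Big)^{sm}.
\]
Here $m$ may be arbitrarily large while $G$, $p$ and $s$ stay fixed. If $s^2>e^2p|A||B|$, the right side tends to $0$, a contradiction.
\end{proof}

\begin{remark}
Let $H$ be $d$-regular with $n$ vertices on each side, and take $m=d$ and $u=x=1$. Then Lemma~\ref{lem:ratio} says that $H$ has at least $(d!)^{2n}/d^{dn}$ proper edge-colorings with $d$ colors. This special case is known: it was conjectured in~\cite{Sch82} and follows from~\cite{Sch98}.
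\end{remark}

\subsection{The irregular case}

Let $G$ be an $\alpha$-multitasker with $n$ vertices on each side, average degree $d>0$ and maximum degree $\Delta$. Theorem~\ref{thm:main} with $k=\lfloor nd/\Delta\rfloor\ge nd/(2\Delta)$ gives
\[
\alpha\le e\sqrt{2\Delta}/d.
\]
This improves the bound $O(\Delta^{1/3}/d^{2/3})$ of~\cite{Alon}. For $d=\Omega(n)$ it gives $\alpha=O(1/\sqrt n)$, which is obtained there by way of the regularity lemma.

To remove the dependence on $\Delta$, Alon et al.\ find a nearly regular subgraph by a method of Pyber~\cite{Pyber}. Since Theorem~\ref{thm:main} allows sides of different sizes, the standard grouping of vertices by degree (used, for example, in~\cite{JS}) is enough.

\begin{proof}[Proof of Theorem~\ref{thm:irregular}]
Put $L=\lceil\log_2(2n)\rceil$ and $\delta=\lceil d/2\rceil$. Repeatedly delete vertices of degree less than $d/2$. This removes fewer than $nd$ edges, so it leaves a nonempty graph of minimum degree at least $\delta$. Name its sides $A_1,B_1$ so that $|A_1|\ge|B_1|$, and keep exactly $\delta$ edges at each vertex of $A_1$.

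Of these $\delta|A_1|$ edges, at most half meet a vertex of $B_1$ whose degree is now at most $\delta/2$. Every other vertex of $B_1$ has its degree in one of the intervals $(2^{i-1}\delta,2^i\delta]$ with $0\le i<L$. So for some $i$, the set $B_2$ of vertices of $B_1$ with degree in the $i$th interval meets a set $E_2$ of at least $\delta|A_1|/(2L)$ edges.

The graph $G_2=(A_1\cup B_2,E_2)$ has maximum degree $\Delta_2\le2^i\delta$, and so $|E_2|\ge|B_2|\Delta_2/2$. Apply Theorem~\ref{thm:main} to $G_2$ with
\[
k=\Big\lfloor\frac{|E_2|}{\Delta_2}\Big\rfloor\ge\frac{|E_2|}{2\Delta_2}\ge\frac{|B_2|}{4}.
\]
A matching of $G_2$ that is induced in $G$ is also induced in $G_2$. Therefore
\[
\alpha\le e\sqrt{\frac{|A_1|}{|E_2|}\cdot\frac{|B_2|}{k}}\le e\sqrt{\frac{8L}{\delta}}\le4e\sqrt{\frac Ld}.\qedhere
\]
\end{proof}

\section{Conclusions}

For two-layer networks, the tradeoff between density and multitasking capacity follows from two injections: one deletes induced matchings, and the other restores edges along alternating paths. For perfect matchings, the construction in~\cite{Alon} with $\alpha(n)=\Omega(1/\sqrt{d\log d})$ shows that Theorem~\ref{thm:regular} is tight up to a factor of $O(\sqrt{\log d})$. Our argument does not close this gap, and we have not treated the separate bound of~\cite{Alon} for networks with more than two layers.

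\end{document}
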